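\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\T}{\mathsf T}
\newcommand{\GL}{\mathrm{GL}^+(d)}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\overset{*}{\rightharpoonup}}
\newcommand{\ul}{\underline}

\begin{document}

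\title{Thermoviscoplasticity at finite strain without regularization:\\ weak solutions and convergence of finite elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider quasistatic thermoviscoplasticity at finite strain, with the multiplicative decomposition, a uniformly polyconvex energy of polynomial growth, and heat conduction. The plastic rates are bounded, and the flow rule may exhibit strain softening and thermal softening. The model has no plastic gradient, no second deformation gradient and no viscous stress, and it needs no hardening.

We prove that the staggered finite element scheme converges strongly, along subsequences and with no relation between time step and mesh size, to a global solution. This solution satisfies the force balance, the flow rule almost everywhere, and the conservation of total energy. In dimension three and higher the elastic energy has to be finite-valued. In plane strain we also obtain solutions for energies that blow up as the Jacobian tends to zero, and then the deformations are homeomorphisms.
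\end{abstract}

\section{Introduction}

The subject of this paper is the local model of finite-strain viscoplasticity, which underlies most simulations of metal forming, texture evolution and shear banding. Following \cite{Lee}, the gradient of the deformation $\varphi:\Omega\to\R^d$ is split as
\begin{equation}
\nabla\varphi=F_{\rm el}P .
\end{equation}
The elastic part $F_{\rm el}$ is kept in equilibrium, whereas the plastic part $P$ solves an ordinary differential equation at each material point.

The stress depends nonlinearly on $\nabla\varphi P^{-1}$, and no a priori estimate prevents either factor from oscillating in space. For rate-independent flow such oscillations are a real phenomenon \cite{OR,CHM}. It is a long-standing tenet of computational plasticity that rate dependence removes them, and with them the dependence of simulations on the mesh \cite{Nee}. Our aim is to prove a version of this statement in several space dimensions.

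\subsection{Modeling of thermoviscoplasticity}

Besides $\varphi$ and $P$, the unknowns are a vector $\xi\in\R^m$ of further internal variables, such as accumulated slips, and the temperature $\theta\ge0$. The mechanical energy density is $W(F_{\rm el})+K(P)$, where the hardening term $K$ may vanish. The force driving the plastic flow is the Mandel stress minus the backstress,
\begin{equation}\label{Sigma}
\Sigma(F,P)=(FP^{-1})^\T\D W(FP^{-1})-\D K(P)P^\T .
\end{equation}
With heat capacity and conductivity normalized to one, the system reads
\begin{subequations}\label{pde}
\begin{align}
&\varphi(t)\ \text{ minimizes }\ \int_\Omega W(\nabla\varphi\,P(t)^{-1})\dd x-\langle\ell(t),\varphi\rangle,\label{pde1}\\
&\dot PP^{-1}=V(\Sigma,\xi,\theta),\qquad \dot\xi=H(\Sigma,\xi,\theta),\label{pde2}\\
&\dot\theta-\Delta\theta=\Sigma:V(\Sigma,\xi,\theta),\label{pde3}
\end{align}
\end{subequations}
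where $\Sigma=\Sigma(\nabla\varphi,P)$ and the body is thermally insulated. The flow rule $V$ is monotone in $\Sigma$; typically it is the derivative of a dual dissipation potential. No sign condition is placed on its dependence on $\xi$ and $\theta$, so softening is allowed. The main example is crystal plasticity with latent hardening \cite{PAN}.

\subsection{Earlier approaches: regularization versus rate dependence}

The global existence results for multiplicative plasticity in the literature obtain compactness by changing the model. Mainik and Mielke \cite{MM} add a term $|\nabla P|^r$, $r>d$, to the energy and construct energetic solutions in the rate-independent case. Finite element approximations of such gradient models are analyzed in \cite{MR}.

The closest work to ours is that of Mielke, Rossi and Savar\'e \cite{MRS18}. They study the isothermal version of \eqref{pde} with the same gradient term and with coercive hardening. Their solutions satisfy an energy-dissipation inequality. The flow rule itself and the energy balance are obtained after a second regularizing term has been added.

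Other results use second gradients of $\varphi$ together with gradients of $P$ or of its rate \cite{DRS,FKMV}, also in the presence of temperature \cite{RS}. In the related theory of growth, the deformation gradient is mollified in the flow rule \cite{DNS}. For viscoelastic fluids one can do without stress diffusion \cite{LM,Mas,BLW}, but there a Newtonian viscosity controls the velocity gradient. We know of no published global existence theorem for \eqref{pde} in dimension $d\ge2$, even in the isothermal case, and of no convergence theorem for its discretizations.

\subsection{The main results}

Theorem \ref{thm:main} states that the staggered finite element scheme for \eqref{pde} converges strongly, along a subsequence, to a solution. It holds in every dimension, for large data, on every time interval, and for merely measurable initial plastic strains, so polycrystals are included. Theorem \ref{thm:planar} gives existence in plane strain for energies such as $|F|^2+|F|^q+(\det F)^{-\eta}$, which enforce $\det\nabla\varphi>0$.

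The proof rests on propagation of compactness, in the spirit of \cite{FD,LM,Mas}, with minimality taking the role played there by viscous stresses. Let $a(t,x)$ be the variance of the oscillations of the approximate internal variables. Uniform polyconvexity yields strong convergence of minimizers when the coefficients do not oscillate, cf.\ \cite{EG}. We prove a quantitative form of this fact: the variance of the deformation gradients is bounded \emph{linearly} by $a$. The flow rule then gives
\begin{equation}\label{idea}
\partial_ta(t,x)\le C\kappa(t,x)\,a(t,x),
\end{equation}
where $\kappa$ has the size of the energy density. Since $\kappa$ is only integrable, a version of \eqref{idea} integrated over $\Omega$ would be useless. It is essential that \eqref{idea} holds at almost every point, and this requires localizing the minimality. Under a determinant constraint the usual cut-off argument fails. In the plane we replace it by a lifting to a hyperbolic covering surface, an idea borrowed from Sullivan \cite{Sul}.

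Minimizers are not unique, so oscillations in time must be excluded as well. Here we use a chain rule for the reduced energy, following \cite{MRS13,MRS18}.

Two restrictions should be stated at the outset.
\begin{itemize}
\item The plastic rates are bounded. This reflects the finite speed of dislocations and is part of constitutive laws such as \cite{AM}. It excludes pure power laws, unless they are saturated at some rate, which may be arbitrarily large.
\item For $d\ge3$ the energy is finite-valued. It may penalize compression as strongly as one wishes on any compact range of strains, but it does not enforce $\det\nabla\varphi>0$.
\end{itemize}
Thus our theorems do not contain those of \cite{MRS18}, and the three-dimensional case with determinant constraint is not settled here.

Sections \ref{s:2} and \ref{s:3} contain the solution concept, the scheme and the assumptions. Theorem \ref{thm:main} is proved in Section \ref{s:4}, the planar problem is treated in Section \ref{s:5}, and Section \ref{s:6} discusses extensions.

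\section{Solution concept and approximation scheme}\label{s:2}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain and $\Omega_T=(0,T)\times\Omega$. Let $\Gamma_{\rm Dir}\subset\partial\Omega$ have positive surface measure, and let $q>d$. We write deformations as $\varphi=g(t)+u$, where $g$ is the Dirichlet datum and
\[
u\in\cU:=\{u\in W^{1,q}(\Omega;\R^d):\ u=0\text{ on }\Gamma_{\rm Dir}\}.
\]
The stored and the reduced energy are
\[
\cI(t,u,P)=\int_\Omega\big(W(\nabla(g(t){+}u)P^{-1})+K(P)\big)\dd x-\langle\ell(t),u\rangle,
\qquad \cE(t,P)=\min_{\cU}\cI(t,\cdot,P).
\]
With the Piola stress $S(F,P)=\D W(FP^{-1})P^{-\T}$, the power of the loading is
\[
\partial_t\cI(t,u,P)=\int_\Omega S(\nabla\varphi,P):\nabla\dot g(t)\dd x-\langle\dot\ell(t),u\rangle .
\]
We abbreviate $z=(P,\xi)$ and denote the Neumann heat semigroup by $e^{t\Delta}$.

\subsection{Solution concept}

\begin{definition}[Solution]\label{def:sol}
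Let $u:[0,T]\to\cU$ be bounded and measurable. Let $z:[0,T]\to L^\infty(\Omega)$ be Lipschitz, with $z(0)=z_0$ and $P^{-1}$ bounded. Let $0\le\theta\in C([0,T];L^1(\Omega))$. The triple $(u,z,\theta)$ is a \emph{solution} of \eqref{pde} if:
\begin{enumerate}
\item $u(t)$ minimizes $\cI(t,\cdot,P(t))$ on $\cU$ for every $t$;
\item the flow rule \eqref{pde2} holds a.e.\ in $\Omega_T$;
\item $\theta(t)=e^{t\Delta}\theta_0+\int_0^te^{(t-r)\Delta}Q(r)\dd r$, where $Q=\Sigma:V(\Sigma,\xi,\theta)$;
\item for every $t$ the total energy balance holds:
\begin{equation}\label{EB}
\cE(t,P(t))+\int_\Omega\theta(t)\dd x=\cE(0,P_0)+\int_\Omega\theta_0\dd x+\int_0^t\partial_t\cI(r,u(r),P(r))\dd r .
\end{equation}
\end{enumerate}
\end{definition}

Under the assumptions of Section \ref{s:3}, condition 1 implies the usual weak form of the force balance, $\int_\Omega S(\nabla\varphi,P):\nabla v\dd x=\langle\ell(t),v\rangle$ for all $v\in\cU$.

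\subsection{The staggered scheme}

The spatial discretization consists of closed subspaces $\cU_n\subset\cU$, data $g_n$ and $z_n^0$, and positive linear contractions $\Pi_n$ of $L^1(\Omega)$. We require:
\begin{description}
\item[(2.A$_1$)] Every $u\in\cU$ is the strong limit of a sequence $\tilde u_n\in\cU_n$.
\item[(2.A$_2$)] If $v_n\in\cU_n$, $v_n\wto0$ and $\chi\in C^\infty(\R^d)$, then $\operatorname{dist}_{W^{1,q}}(\chi v_n,\cU_n)\to0$.
\item[(2.A$_3$)] $g_n\to g$ in $C^1([0,T];W^{1,q})$, $\Pi_n\to\mathrm{id}$ strongly, and $z_n^0\to z_0$ in $L^1$. The $z_n^0$ take values in a fixed compact subset of $\GL\times\R^m$.
\end{description}
The trivial choice $\cU_n=\cU$, $g_n=g$, $\Pi_n=\mathrm{id}$, $z_n^0=z_0$ is admissible. So is the following one.

\begin{example}[Finite elements]\label{ex:FE}
Let $\Omega$ be a polyhedron with shape-regular triangulations of size $h_n\to0$, such that $\Gamma_{\rm Dir}$ is a union of faces. Let $\cU_n$ consist of the piecewise affine elements of $\cU$, and let $g_n=J_ng$ be the nodal interpolant. Let $\Pi_n$ be elementwise averaging and $z_n^0$ piecewise constant.

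Since $q>d$, the operators $J_n$ are uniformly bounded on $W^{1,q}$ and converge strongly to the identity. This gives (2.A$_1$) and the convergence of $g_n$. On each simplex $|\nabla^2(\chi v_n)|\le C_\chi(|v_n|+|\nabla v_n|)$. Hence $\|\chi v_n-J_n(\chi v_n)\|_{W^{1,q}}\le C_\chi h_n\|v_n\|_{W^{1,q}}$, which gives (2.A$_2$).
\end{example}

Let $\cI_n$ be $\cI$ with $g_n$ in place of $g$. Take uniform time steps $\tau=\tau_n\to0$, put $t_k=k\tau$, and start from $z_n(0)=z_n^0$, $\theta_n(0)=\theta_0$. In step $k$, choose any minimizer $u^k$ of $\cI_n(t_k,\cdot,P_n(t_k))$ on $\cU_n$ and set
\begin{gather*}
F^k=\nabla(g_n(t_k)+u^k),\qquad \Sigma^k=\Sigma(F^k,P_n(t_k)),\\
(V^k,H^k)=(V,H)\big(\Sigma^k,\xi_n(t_k),\Pi_n\theta_n(t_k)\big).
\end{gather*}
On $[t_k,t_{k+1}]$ solve
\begin{equation}\label{scheme}
\dot P_n=V^kP_n,\qquad\dot\xi_n=H^k,\qquad\dot\theta_n-\Delta\theta_n=\Sigma^k:V^k .
\end{equation}
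Thus $P_n$ is updated by the matrix exponential. The heat equation is linear and is left undiscretized. In the isothermal case the scheme of Example \ref{ex:FE} is fully discrete.

For $t\in[t_k,t_{k+1})$ we denote the quantities of step $k$ by $u_n(t)$, $F_n(t)$, $\Sigma_n(t)$, $V_n(t)$, $H_n(t)$. We also put $\ul t_n=t_k$, $\ul z_n(t)=z_n(t_k)$, $\ul\theta_n(t)=\Pi_n\theta_n(t_k)$, and
\[
Q_n=\Sigma_n:V_n,\qquad E_n(t)=\cI_n(\ul t_n,u_n(t),\ul P_n(t)).
\]
A final minimization defines these quantities at $t=T$.

\section{Assumptions and main result}\label{s:3}

We write $\M_s(A)$ for the matrix of minors of order $s$ of $A$, and
\[
\cD(A',A)=(1+|A|)^{q-2}|A'-A|^2+|A'-A|^q .
\]

\noindent\textbf{Assumptions on the stored energy.} Let $K\in C^2(\GL)$, and let $W\in C^2(\R^{d\times d})$ satisfy
\begin{equation}\tag{3.W$_1$}\label{W1}
W(A)\ge c|A|^q-C,\qquad|\D^2W(A)|\le C(1+|A|)^{q-2}.
\end{equation}
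We require $W$ to be uniformly polyconvex: there are $C^1$ maps $\Lambda_1,\dots,\Lambda_d$ such that, for all $A$ and $A'$,
\begin{equation}\tag{3.W$_2$}\label{W2}
\begin{gathered}
W(A')\ge W(A)+\sum_{s=1}^d\Lambda_s(A):\big(\M_s(A')-\M_s(A)\big)+c\,\cD(A',A),\\
|\Lambda_s(A)|+(1+|A|)\,|\D\Lambda_s(A)|\le C(1+|A|)^{q-s}.
\end{gathered}
\end{equation}

\noindent\textbf{Assumptions on the flow rule.} The maps $V$ and $H$ are bounded and continuous on $\R^{d\times d}\times\R^m\times[0,\infty)$, and
\begin{equation}\tag{3.G$_1$}\label{G1}
|(V,H)(\Sigma',\xi',\theta)-(V,H)(\Sigma,\xi,\theta)|\le C\big(|\Sigma'-\Sigma|+(1+|\Sigma|)|\xi'-\xi|\big).
\end{equation}
Further, $V(0,\xi,\theta)=0$. For fixed $(\xi,\theta)$, with primes denoting evaluation at $\Sigma'$, we assume
\begin{equation}\tag{3.G$_2$}\label{G2}
\begin{gathered}
(\Sigma'-\Sigma):(V'-V)\ge0,\\
\text{with equality only if }\ (V',H',\Sigma':V')=(V,H,\Sigma:V).
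\end{gathered}
\end{equation}
In particular $\Sigma:V\ge0$. The equality clause is the counterpart of the univaluedness condition in \cite{MRS18}.

\medskip\noindent\textbf{Assumptions on the data.} We take $g\in C^1([0,T];W^{1,q})$, $\ell\in C^1([0,T];\cU^*)$ and $0\le\theta_0\in L^1(\Omega)$. The initial state $z_0$ is measurable, with values in a compact subset of $\GL\times\R^m$.

\begin{theorem}[Convergence and existence]\label{thm:main}
Under the above assumptions and {\rm(2.A$_1$)--(2.A$_3$)}, there are a subsequence and a pair $(z,\theta)$ with the following properties.
\begin{enumerate}
\item $z_n\to z$ in $C([0,T];L^r)$ for all $r<\infty$, and $\theta_n\to\theta$ in $C([0,T];L^1)$. The rates $\dot z_n$ and the heat productions $Q_n$ converge strongly in $L^1(\Omega_T)$.
\item For every $t$, the sequence $(u_n(t))$ is relatively compact in $W^{1,q}$, and $E_n(t)\to\cE(t,P(t))$.
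\item There is a measurable map $u$ such that $u(t)$ is a cluster point of $(u_n(t))$ for every $t$. For every such map, $(u,z,\theta)$ is a solution of \eqref{pde}.
\end{enumerate}
In particular, \eqref{pde} has a solution on every bounded Lipschitz domain and for every $T>0$.
\end{theorem}

\begin{example}[Elastic energy]
For $d=3$ and $q\ge6$ let
\[
W(A)=a_1|A|^2+a_2|A|^q+a_3|\operatorname{cof}A|^2+h(\det A),\qquad a_1,a_2>0,\quad a_3\ge0 .
\]
Here $h\in C^2(\R)$ is convex and bounded below, with bounded $h''$. Conditions \eqref{W1}--\eqref{W2} hold, with $\Lambda_s$ the derivatives of the convex summands with respect to the minors. The energy is frame indifferent, and $h'(1)$ can be chosen so that the identity is stress free. For any $\delta>0$, the function $h$ may coincide with $J^{-\eta}$ for $J\ge\delta$.
\end{example}

\begin{example}[Crystal viscoplasticity]
Given slip systems $N_\alpha=s_\alpha\otimes m_\alpha$, put
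\[
\gamma_\alpha=\Gamma\Big(\frac{\Sigma:N_\alpha}{Y_\alpha(\xi,\theta)}\Big),\qquad V=\sum_\alpha\gamma_\alpha N_\alpha,\qquad H_\alpha=\sum_\beta h_{\alpha\beta}(\xi)|\gamma_\beta| .
\]
Let $\Gamma$ be odd, bounded, Lipschitz and nondecreasing, and strictly increasing where it is nonzero. One choice is $\Gamma(r)=\gamma_*\tanh(\epsilon|r|^{k-1}r)$ with $k\ge1$. Let the resistances $Y_\alpha\ge Y_0>0$ be continuous, and Lipschitz in $\xi$ uniformly in $\theta$. Let the moduli $h_{\alpha\beta}$ be bounded and Lipschitz, of either sign.

Then \eqref{G1} is clear. The product in \eqref{G2} is a sum of nonnegative terms, one for each $\alpha$. If it vanishes, then $\gamma_\alpha'=\gamma_\alpha$, and either $\gamma_\alpha=0$ or $\Sigma':N_\alpha=\Sigma:N_\alpha$. So \eqref{G2} holds. The orientations of the grains enter through $P_0$. The von Mises rule $V=\Gamma(|\operatorname{dev}\Sigma|/Y)\operatorname{dev}\Sigma/|\operatorname{dev}\Sigma|$ is covered in the same way.
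\end{example}

\section{Proof of Theorem \ref{thm:main}}\label{s:4}

Constants $c$ and $C$ depend only on the data. Subsequences are not relabeled.

\subsection{Basic estimates}

\begin{lemma}[A priori bounds]\label{l:apriori}
The scheme is well defined. There is a compact set $\cZ\subset\GL\times\R^m$ containing all values of $z_n$, and
\[
|\dot z_n|\le C,\qquad\|u_n(t)\|_{W^{1,q}}+\|\Sigma_n(t)\|_{L^1}\le C .
\]
The temperatures $\theta_n$ are nonnegative and relatively compact in $C([0,T];L^1)$.
\end{lemma}

\begin{proof}
Since $V$ and $H$ are bounded, \eqref{scheme} bounds $P_n$, $P_n^{-1}$, $\xi_n$ and $\dot z_n$. Hence $W(FP_n^{-1})\ge c|F|^q-C$. By \eqref{W2}, $W$ is polyconvex, so minimizers exist \cite{Ball77}. Comparison with $u=0$ bounds $u_n$, and \eqref{W1} then bounds $\Sigma_n$. Thus $Q_n\ge0$ is bounded in $L^\infty(0,T;L^1)$.

On a Lipschitz domain, $e^{t\Delta}$ is a strongly continuous semigroup of positive, mass-preserving contractions of $L^1$. It is compact for $t>0$, because it maps $L^1$ boundedly into $L^2$ \cite{Dav} and $L^2$ into $H^1$. We have $\|\theta_n(t+\delta)-e^{\delta\Delta}\theta_n(t)\|_{L^1}\le C\delta$. So, for every $\delta>0$, all values $\theta_n(t)$ lie within $C\delta$ of a compact set; they therefore form a relatively compact set. The same estimate now gives equicontinuity, and the Arzel\`a--Ascoli theorem applies.
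\end{proof}

From now on $\theta_n\to\theta$ in $C([0,T];L^1)$. Then $\ul\theta_n(t)\to\theta(t)$ in $L^1$ for every $t$. We collect the right-hand sides of the flow rule in
\[
G(F,z,\theta)=\big(V(\Sigma,\xi,\theta)P,\ H(\Sigma,\xi,\theta)\big),\qquad\Sigma=\Sigma(F,P),
\]
so that $\dot z_n=G(F_n,\ul z_n,\ul\theta_n)+O(\tau_n)$ uniformly.

\begin{lemma}[Pointwise estimates]\label{l:point}
Let $z,z'\in\cZ$ and $F,F'\in\R^{d\times d}$. Put $\omega=1+|F|$ and $\rho=|F'-F|/\omega$, so that $\cD(F',F)=\omega^q(\rho^2+\rho^q)$. Then
\begin{equation}\label{Glip}
|G(F',z',\theta)-G(F,z,\theta)|\le C\omega^q\big(\rho+\rho^q+|z'-z|\big).
\end{equation}
Moreover, there are continuous maps $B_s$ with $|B_s(F,P)|\le C\omega^{q-s}$ such that
\begin{equation}\label{conv}
\begin{aligned}
W(F'P'^{-1})-W(FP'^{-1})\ge{}&\sum_{s=1}^dB_s(F,P):\big(\M_s(F')-\M_s(F)\big)\\
&+c\,\cD(F',F)-C\omega^q|P'-P|^2 .
\end{aligned}
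\end{equation}
\end{lemma}

\begin{proof}
By \eqref{W1}, $|\Sigma(F,P)|\le C\omega^q$ and
\[
|\Sigma(F',P')-\Sigma(F,P)|\le C\omega^q(\rho+\rho^q+|P'-P|).
\]
Together with \eqref{G1} this gives \eqref{Glip}.

Set $B_s(F,P)=\Lambda_s(FP^{-1})\M_s(P^{-1})^\T$. Apply \eqref{W2} to $A=FP'^{-1}$ and $A'=F'P'^{-1}$, and use the Cauchy--Binet formula. This yields \eqref{conv} with $B_s(F,P')$ in place of $B_s(F,P)$ and without the last term. We have
\[
|B_s(F,P')-B_s(F,P)|\le C\omega^{q-s}|P'-P| ;
\]
this follows from the mean value theorem for nearby $P,P'$ and from the bound on $B_s$ otherwise. So replacing $P'$ by $P$ in $B_s$ causes an error of at most $C\omega^q|P'-P|(\rho+\rho^d)$.

Fix $\epsilon>0$. Since $q>d$ and $|P'-P|$ is bounded, there is $\rho_0$ such that the error is at most $\epsilon\omega^q\rho^q$ for $\rho\ge\rho_0$. For $\rho\le\rho_0$, Young's inequality bounds it by $\omega^q(\epsilon\rho^2+C_\epsilon|P'-P|^2)$. Taking $\epsilon$ small proves \eqref{conv}.
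\end{proof}

\subsection{Minimizers for oscillating plastic strains}\label{ss:osc}

This subsection is static. Let $\cP$ be the projection of $\cZ$ onto $\GL$. Let $t_n\to t$, and let $P_n:\Omega\to\cP$ be arbitrary measurable fields. Let $u_n$ minimize $\cI_n(t_n,\cdot,P_n)$ on $\cU_n$, and assume $u_n\wto u$. Put $F_n=\nabla(g_n(t_n)+u_n)$ and $F=\nabla(g(t)+u)$. Along a subsequence we have, as measures on $\overline\Omega$,
\begin{equation}\label{measures}
\big(W(F_nP_n^{-1})-W(FP_n^{-1})\big)\dd x\wsto\lambda,\qquad\cD(F_n,F)\dd x\wsto\mathsf d .
\end{equation}

\begin{lemma}[Locality]\label{l:local}
We have $\lambda\le0$. In particular,
\begin{equation}\label{local}
\lambda(\overline\Omega)\le0\qquad\text{and}\qquad\frac{\mathrm d\lambda}{\mathrm dx}\le0\ \text{ a.e.\ in }\Omega .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $(1+|F_n|+|F|)^q\dd x\wsto\nu$. Let $\chi\in C^\infty(\R^d;[0,1])$, and choose $\tilde u_n\in\cU_n$ with $\tilde u_n\to u$. By (2.A$_2$) there are $v_n\in\cU_n$ with $v_n-\chi(\tilde u_n-u_n)\to0$ in $W^{1,q}$. Then $v_n\wto0$, and $\nabla v_n-\chi(F-F_n)\to0$ in $L^q$. Comparing $u_n$ with $u_n+v_n$ and using \eqref{W1}, we get
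\[
0\le\int_\Omega\Big(W\big((\chi F+(1{-}\chi)F_n)P_n^{-1}\big)-W(F_nP_n^{-1})\Big)\dd x+o(1).
\]
Again by \eqref{W1},
\[
W(\chi A+(1{-}\chi)A')\le\chi W(A)+(1{-}\chi)W(A')+C\chi(1{-}\chi)(1+|A|+|A'|)^q .
\]
Hence $\int\chi\dd\lambda\le C\int\chi(1-\chi)\dd\nu$. Let $\chi$ converge pointwise to the indicator function of a compact set $E\subset\overline\Omega$. This gives $\lambda(E)\le0$.
\end{proof}

Only \eqref{local} is used in the rest of this section.

\begin{proposition}[Control of oscillations]\label{p:osc}
\begin{enumerate}
\item Let $\hat P:\Omega\to\cP$ be measurable, and let $|P_n-\hat P|^2\wsto b$ in $L^\infty$. Then
\[
\frac{\mathrm d\mathsf d}{\mathrm dx}\le C(1+|F|)^q\,b\quad\text{a.e.\ in }\Omega .
\]
\item If $P_n\to P$ in measure, then $u_n\to u$ strongly in $W^{1,q}$. The limit $u$ minimizes $\cI(t,\cdot,P)$ on $\cU$, and $\cI_n(t_n,u_n,P_n)\to\cE(t,P)$.
\end{enumerate}
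\end{proposition}

\begin{proof}
Use \eqref{conv} with $(F',P',P)=(F_n,P_n,\hat P)$. Since $q>d$, we have $\M_s(F_n)\wto\M_s(F)$ in $L^{q/s}$ \cite{Ball77}. The coefficient $B_s(F,\hat P)$ is a fixed element of the dual space $L^{q/(q-s)}$. Therefore
\[
c\,\mathsf d\le\lambda+C(1+|F|)^q\,b\dd x .
\]
Taking Lebesgue densities and using \eqref{local} proves the first assertion.

For the second, take $\hat P=P$, so that $b=0$. Then $\mathsf d(\overline\Omega)=0$, which means $F_n\to F$ in $L^q$. For $v\in\cU$, choose $\tilde v_n\in\cU_n$ with $\tilde v_n\to v$. Then
\[
\cI(t,u,P)\le\liminf\cI_n(t_n,u_n,P_n)\le\limsup\cI_n(t_n,u_n,P_n)\le\lim\cI_n(t_n,\tilde v_n,P_n)=\cI(t,v,P).
\]
So $u$ is a minimizer, and the choice $v=u$ gives convergence of the energies.
\end{proof}

\subsection{Propagation of compactness}

\begin{proposition}[Compactness of the internal variables]\label{p:comp}
Along a subsequence, $z_n$ converges in $C([0,T];L^r)$ for all $r<\infty$.
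\end{proposition}

\begin{proof}
\textbf{Step 1: the variance.} The $z_n$ are uniformly Lipschitz in time with values in $L^\infty$. So, along a subsequence and for every $t$,
\[
z_n(t)\wsto\bar z(t),\qquad|z_n(t)-\bar z(t)|^2\wsto a(t)\qquad\text{in }L^\infty(\Omega).
\]
Both limits are Lipschitz in time, and $a(0)=0$. The same limits are obtained with $\ul z_n$ in place of $z_n$. Put $m_n=(z_n-\bar z)\cdot\dot z_n$. Since $(z_n-\bar z)\cdot\partial_t\bar z\wsto0$, for $\zeta\in L^\infty(\Omega)$ we have
\begin{equation}\label{avar}
\int_\Omega\zeta\,a(t)\dd x=2\lim_{n\to\infty}\int_0^t\!\!\int_\Omega\zeta\,m_n\dd x\dd r .
\end{equation}

\textbf{Step 2: an estimate at fixed time.} Fix a time $t$ at which all $\dot z_n$ exist, and drop it from the notation. The weak limit $\bar z$ need not take values in $\cZ$. So let $\hat z(x)=(\hat P,\hat\xi)(x)$ be a measurable choice of a point of $\cZ$ nearest to $\bar z(x)$. Then
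\[
|\ul z_n-\hat z|\le2|\ul z_n-\bar z| .
\]
Consider any subsequence along which $u_n\wto u$, $m_n\wsto m$ and $|\ul P_n-\hat P|^2\wsto b$, and along which \eqref{measures} holds with $\ul P_n$ in place of $P_n$. Then $b\le4a$. Let $F$ be the weak limit of $F_n$, and $\omega=1+|F|$.

The functions $G(F,\hat z,\ul\theta_n)$ are bounded and converge in measure. Hence $(\ul z_n-\bar z)\cdot G(F,\hat z,\ul\theta_n)\wsto0$, and $m$ is also the weak limit of
\[
(\ul z_n-\bar z)\cdot\big(G(F_n,\ul z_n,\ul\theta_n)-G(F,\hat z,\ul\theta_n)\big).
\]
By \eqref{Glip}, Young's inequality and the boundedness of $\ul z_n-\bar z$, this expression is at most
\[
C\cD(F_n,F)+C\omega^q|\ul z_n-\bar z|^2 .
\]
Thus $m\dd x\le C\mathsf d+C\omega^qa\dd x$. Taking Lebesgue densities and using Proposition \ref{p:osc}, we obtain
\begin{equation}\label{mbound}
m\le C_1\,\omega^q\,a\qquad\text{a.e.\ in }\Omega .
\end{equation}

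\textbf{Step 3: a weight independent of the subsequence.} The function $\omega$ in \eqref{mbound} depends on a subsequence, which in turn depends on $t$. We remove this dependence by convexity. For $k\in\mathbb N$ let $\phi_k(r)=r^q$ on $[0,k]$, continued by its tangent for $r>k$. The function $m$ is bounded, and $|\{\omega>k\}|\le Ck^{-q}$. So for $\zeta\in L^\infty(\Omega)$ with $0\le\zeta\le1$,
\[
\int_\Omega\zeta m\dd x\le C_1\int_\Omega\zeta a\,\phi_k(\omega)\dd x+Ck^{-q}
\le C_1\liminf_{n\to\infty}\int_\Omega\zeta a\,\phi_k(1+|F_n|)\dd x+Ck^{-q}.
\]
Every subsequence contains one as in Step 2. Therefore, for the whole sequence and a.a.\ $t$,
\begin{equation}\label{whole}
\limsup_{n\to\infty}\int_\Omega\zeta\big(m_n-C_1a\,\phi_k(1+|F_n|)\big)\dd x\le Ck^{-q}.
\end{equation}
By a diagonal argument, $\phi_k(1+|F_n|)\wto\kappa_k$ in $L^q(\Omega_T)$ for every $k$. The $\kappa_k$ increase with $k$. They are bounded in $L^1(\Omega_T)$, because $\phi_k(r)\le r^q$. Hence $\kappa=\sup_k\kappa_k$ belongs to $L^1(\Omega_T)$.

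\textbf{Step 4: Gronwall's lemma at each point.} Integrate \eqref{whole} in time, using Fatou's lemma, insert \eqref{avar}, and let $k\to\infty$. Since $\zeta$ is arbitrary,
\[
a(t,x)\le2C_1\int_0^t\kappa(r,x)\,a(r,x)\dd r\qquad\text{for a.a.\ }(t,x).
\]
For a.a.\ $x$ the function $\kappa(\cdot,x)$ is integrable and $a(\cdot,x)$ is bounded. Hence $a=0$. So $z_n(t)\to\bar z(t)$ in $L^2$ for every $t$. Boundedness and equicontinuity give the assertion.
\end{proof}

We denote the limit by $z=(P,\xi)$ and put $V_*=\dot PP^{-1}$. Then $V_n\wsto V_*$ in $L^\infty(\Omega_T)$. The second part of Proposition \ref{p:osc} now proves assertion 2 of the theorem. It also shows that every cluster point of $(u_n(t))$ minimizes $\cI(t,\cdot,P(t))$.

\subsection{The chain rule}

Put $E(t)=\cE(t,P(t))$ and $\Sigma[t,u]=\Sigma(\nabla(g(t)+u),P(t))$.

\begin{lemma}[Chain rule]\label{l:chain}
The function $E$ is Lipschitz. For a.a.\ $t$ and \emph{every} minimizer $u$ of $\cI(t,\cdot,P(t))$,
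\begin{equation}\label{chain}
\dot E(t)=\partial_t\cI(t,u,P(t))-\int_\Omega\Sigma[t,u]:V_*(t)\dd x .
\end{equation}
\end{lemma}

\begin{proof}
The curve $P$ is Lipschitz in $L^\infty$. So $r\mapsto\nabla(g(r)+u)P(r)^{-1}$ is Lipschitz in $L^q$, uniformly for $u$ in bounded sets. The same is then true of $\iota_u(r)=\cI(r,u,P(r))$, and hence $E$ is Lipschitz.

For a.a.\ $t$, the function $E$ is differentiable at $t$ and $P$ is differentiable at $t$ in $L^2$. The difference quotients of $P$ then converge boundedly in measure. By dominated convergence, every $\iota_u$ is differentiable at such a $t$, and its derivative is the right-hand side of \eqref{chain}. If $u$ is a minimizer at time $t$, then $\iota_u-E\ge0$ vanishes at $t$. So the two derivatives agree.
\end{proof}

\subsection{Conclusion of the proof}

\textbf{Step 1: the discrete energy inequality.} Test the minimization at time $t_{k+1}$ with $u^k$, and note that $P_n(t_{k+1})^{-1}=P_n(t_k)^{-1}e^{-\tau V^k}$. Taylor expansion and \eqref{W1} give
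\[
E_n(t_{k+1})\le E_n(t_k)+\int_{t_k}^{t_{k+1}}\Big(p_n-\int_\Omega\Sigma_n:V_n\dd x\Big)\dd t+C\tau^2,
\]
where $p_n=\int_\Omega S(F_n,\ul P_n):\nabla\dot g_n\dd x-\langle\dot\ell,u_n\rangle$. We sum over $k$.

The sequence $(u_n(t))$ is relatively compact, and all its cluster points satisfy \eqref{chain}. Therefore the whole sequence $p_n(t)-\int_\Omega\Sigma_n(t):V_*(t)\dd x$ converges to $\dot E(t)$, boundedly and for a.a.\ $t$. Since $E_n(T)-E_n(0)\to E(T)-E(0)$, we conclude that
\begin{equation}\label{minty}
\limsup_{n\to\infty}\int_{\Omega_T}\Sigma_n:(V_n-V_*)\dd x\dd t\le0 .
\end{equation}

\textbf{Step 2: Minty's argument.} For every $t$ the sequence $(\Sigma_n(t))$ is relatively compact in $L^1(\Omega)$, with a bound independent of $t$. By dominated convergence in $t$, the sequence $(\Sigma_n)$ is equi-integrable on $\Omega_T$. So we may assume $\Sigma_n\wto\bar\Sigma$ in $L^1(\Omega_T)$.

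For $Y\in L^1(\Omega_T;\R^{d\times d})$, the functions $V(Y,\ul\xi_n,\ul\theta_n)$ converge to $V(Y,\xi,\theta)$ boundedly in measure. By \eqref{G2} and \eqref{minty},
\[
0\le\limsup_{n\to\infty}\int_{\Omega_T}(\Sigma_n-Y):\big(V_n-V(Y,\ul\xi_n,\ul\theta_n)\big)\le\int_{\Omega_T}(\bar\Sigma-Y):\big(V_*-V(Y,\xi,\theta)\big).
\]
Taking $Y=\bar\Sigma-\epsilon Y'$ and letting $\epsilon\downarrow0$ gives $V_*=V(\bar\Sigma,\xi,\theta)$. Taking $Y=\bar\Sigma$ shows that the nonnegative integrand in the middle tends to zero in $L^1(\Omega_T)$. Along a last subsequence, it tends to zero in $L^1(\Omega)$ for a.a.\ $t$.

\textbf{Step 3: identification of the rates.} Fix such a $t$ and any cluster point $u$ of $(u_n(t))$. By Step 2, equality holds a.e.\ in \eqref{G2} for the pair $\Sigma[t,u]$, $\bar\Sigma(t)$. Hence $V$, $H$ and $\Sigma:V$ take the same values at $\Sigma[t,u]$ as at $\bar\Sigma(t)$. These values do not depend on the cluster point. So $(V_n,H_n,Q_n)(t)$ converges to them in $L^1(\Omega)$, and by dominated convergence in $L^1(\Omega_T)$. This completes the proof of assertion 1.

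The set of cluster points of $(u_n(t))$ is nonempty and compact. Its distance from any $v\in\cU$ equals $\liminf\|v-u_n(t)\|$, which is measurable in $t$. The Kuratowski--Ryll-Nardzewski theorem therefore provides a measurable selection. For any such selection, passing to the limit in \eqref{scheme} gives conditions 2 and 3 of Definition \ref{def:sol}. Finally, \eqref{chain} and the identity $\frac{\mathrm d}{\mathrm dt}\int_\Omega\theta\dd x=\int_\Omega Q\dd x$ give \eqref{EB}.\hfill$\Box$

\section{Existence under the determinant constraint in plane strain}\label{s:5}

\subsection{The model}

Let $d=2$, let $W_0$ satisfy \eqref{W1}--\eqref{W2}, and put
\begin{equation}\label{Wbar}
W(A)=\begin{cases}W_0(A)+\beta(\det A)^{-\eta}&\text{if }\det A>0,\\ \infty&\text{otherwise,}\end{cases}
\qquad\beta,\eta>0,\quad\frac2q+\frac1\eta<1 .
\end{equation}
We assume that the flow is isochoric: $\det P_0=1$, $\operatorname{tr}V=0$, and $V,H$ depend on $\Sigma$ only through $\operatorname{dev}\Sigma$. We take $\Gamma_{\rm Dir}=\partial\Omega$ and $\ell\in C^1([0,T];L^\infty(\Omega;\R^2))$. The datum $g$ is a time-independent, orientation-preserving bi-Lipschitz map of $\R^2$ that equals the identity outside a bounded set. The other assumptions of Section \ref{s:3} remain in force.

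\begin{theorem}[Existence with determinant constraint]\label{thm:planar}
In this setting all conclusions of Theorem \ref{thm:main} hold for the scheme with the trivial spatial discretization. In particular, \eqref{pde} has a solution. For every $t$, the deformation $\varphi(t)$ is a homeomorphism of $\overline\Omega$ onto $g(\overline\Omega)$, with $\det\nabla\varphi(t)>0$ a.e.
\end{theorem}

Here the force balance is expressed by the minimality \eqref{pde1}, as in \cite{MRS18}.

We extend deformations by $g$ to $\R^2=\C$ and write
\[
e[\varphi]=1+|\nabla\varphi|^q+(\det\nabla\varphi)^{-\eta}.
\]
We use the following result \cite[Thm.~2]{Ball81}. Suppose that $\varphi\in W^{1,q}$ equals the identity on the boundary of a disc, that $\det\nabla\varphi>0$ a.e., and that $|(\nabla\varphi)^{-1}|^p\det\nabla\varphi$ is integrable for some $p>2$. Then $\varphi$ is a homeomorphism of the disc, and its inverse is in $W^{1,p}$ with the expected gradient. By \eqref{Wbar} and H\"older's inequality, this applies to every deformation of finite energy.

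Along the scheme $\det P_n=1$, so we take $\cZ$ inside $\{\det P=1\}$. The term $\beta\int(\det\nabla\varphi)^{-\eta}$ is then independent of $t$ and $P$, and it is weakly lower semicontinuous. It contributes only a multiple of the identity to $\Sigma$, which affects neither the flow rule nor $Q$. Consequently, Section \ref{s:4} applies with $W_0$ in place of $W$ in \eqref{Sigma}, \eqref{conv} and \eqref{measures}, with one exception: the proof of Lemma \ref{l:local}. Theorem \ref{thm:planar} thus follows from the next result.

\begin{proposition}[Locality in the plane]\label{p:planar}
In the situation of Subsection \ref{ss:osc}, the measure $\lambda$ formed with $W_0$ satisfies \eqref{local}.
\end{proposition}

For bi-Lipschitz and for quasiconformal maps, planar cut-off results were obtained in \cite{BKr,BKa}. We need control of the integral energy instead.

\subsection{Proof of Proposition \ref{p:planar}}

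We first describe the behavior of a deformation near a point where the maximal function of its energy is finite.

\begin{lemma}[Good points]\label{l:good}
Let $k$ be an orientation-preserving homeomorphism of $\C$ with $k(0)=0$, $k\in W^{1,q}_{\rm loc}$ and $k^{-1}\in W^{1,2}_{\rm loc}$. Suppose $\int_{B_r}e[k]\le Mr^2$ for $0<r\le\frac12$. Let $L$ be a continuous branch of $\log(k(w)/w)$. Then, on every annulus $\{r/2\le|w|\le r\}$ with $r\le\frac18$, both $|\operatorname{Re}L|$ and the oscillation of $L$ are at most $C_M$.
\end{lemma}

\begin{proof}
After rescaling by $r$ we have $\int_{B_4}e[k]\le16M$. Morrey's inequality gives a bound and a modulus of continuity for $k$ on $\overline B_2$. It remains to bound $t=|k(w)|$ from below for $|w|=1$.

By Jensen's inequality $|k(B_1)|\ge c_M$. So $k(\overline B_1)$ contains a point of modulus $\sigma_1\ge c_M'$. For $t<\sigma<\sigma_1$, the Jordan curve $k^{-1}(\partial B_\sigma)$ meets $\overline B_1$ and encloses both $0$ and $w$. Its part in $B_2$ therefore has length at least $1$. The Cauchy--Schwarz inequality on $\partial B_\sigma$ and integration in $\sigma$ give
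\[
\frac1{2\pi}\log\frac{\sigma_1}t\le\int_{k(B_2)}|\nabla k^{-1}|^2=\int_{B_2}\frac{|\nabla k|^2}{\det\nabla k}\le C_M .\qedhere
\]
\end{proof}

\textbf{Step 1: blow-up.} Let $\varphi_n=g+u_n$ and $\varphi=g+u$. These are homeomorphisms, and $\varphi_n\to\varphi$ uniformly. We may assume $W\ge0$ and
\[
W(F_nP_n^{-1})\dd x\wsto\mu,\qquad W(FP_n^{-1})\wto\overline W\text{ in }L^1(\Omega),\qquad e[\varphi_n]\dd x\wsto\nu .
\]
The Jacobians converge weakly and $J\mapsto J^{-\eta}$ is convex, so $\lambda\le\mu-\overline W\dd x$. Comparing $u_n$ with $u$ gives $\mu(\overline\Omega)\le\int\overline W$. It remains to show that $\mu_0:=\frac{\mathrm d\mu}{\mathrm dx}(x_0)\le\overline W(x_0)$ for a.a.\ $x_0\in\Omega$.

Let $x_0$ be a Lebesgue point of $\mu$, $\nu$, $\overline W$, $(\det F)^{-\eta}$, and of $F$ in the $L^q$ sense. Assume also that $\varphi$ is differentiable at $x_0$, with $A=F(x_0)$ and $\det A>0$. Since $\varphi$ is a homeomorphism equal to the identity far out, $|\varphi(x)-\varphi(x_0)|$ is comparable to $|x-x_0|$ on all of $\C$. Likewise $\nu(B_r(x_0))\le Cr^2$ for all $r$.

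Take $\epsilon_j\to0$ and put
\[
h_j(y)=\epsilon_j^{-1}A^{-1}\big(\varphi_{n_j}(x_0+\epsilon_jy)-\varphi(x_0)\big),\qquad\tilde P_j(y)=P_{n_j}(x_0+\epsilon_jy).
\]
If $n_j\to\infty$ fast enough, then:
\begin{gather}
h_j\to\mathrm{id}\text{ locally uniformly},\qquad C^{-1}|y|\le|h_j(y)|\le C|y|\ \text{ for }|y|\ge1,\label{b1}\\
\limsup_j\int\chi\,e[h_j]\le C\int\chi\ \text{ for }0\le\chi\in C_c(\C),\qquad\int_{B_R}e[h_j]\le CR^2\ \text{ for }R\ge1,\label{b2}\\
W(A\nabla h_j\tilde P_j^{-1})\dd y\wsto\mu_0\dd y,\qquad W(A\tilde P_j^{-1})\dd y\wsto\overline W(x_0)\dd y .\label{b3}
\end{gather}
Fix $\delta\in(0,\frac1{10})$. We shall modify $h_j$ in $B_{1+3\delta}$ so that it becomes the identity on most of this disc. Constants $C$ are independent of $j$, $\delta$ and the integer $N$ below. Constants $C_N$ may depend on $\delta$ and $N$.

\textbf{Step 2: a covering map.} Let $X$ be the Riemann sphere minus the $N$-th roots of unity, $N\ge3$. Let $f:\mathbb E\to X$ be its holomorphic universal covering, normalized by
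\[
\mathbb E=\{|y|>r_N\}\cup\{\infty\},\qquad f(\infty)=\infty,\qquad f(y)/y\to1\ \text{ as }y\to\infty .
\]
We claim that $r_N\uparrow1$ in the sense that $r_N\le1$ and $r_N\to1$, and that $f-\mathrm{id}\to0$ in $C^1(\{|y|\ge1+\delta\})$ as $N\to\infty$.

Indeed, $w\mapsto1/f(r_N/w)$ is a covering of $X$ by the unit disc. It fixes $0$ and has derivative $1/r_N$ there. Since $X$ contains the unit disc, Schwarz's lemma gives $1/r_N\ge1$. These coverings form a normal family by Montel's theorem. Any limit is nonconstant and, by Hurwitz's theorem, omits the unit circle. By Schwarz's lemma it is the identity. This proves the claim.

Fix $N$ so large that $r_N\ge1-\delta$ and that there is a diffeomorphism $\Psi$ of $\C$ with
\[
\Psi=\mathrm{id}\text{ on }\{|y|\le1+\delta\},\qquad\Psi=f\text{ on }\{|y|\ge1+2\delta\},\qquad\|\Psi-\mathrm{id}\|_{C^1}\le\delta/2 .
\]
We also require $|f-\mathrm{id}|\le\delta/2$ on $\{|y|\ge1+\delta\}$.

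The hyperbolic densities satisfy $|f'|=\varrho_{\mathbb E}/(\varrho_X\circ f)$. Up to factors $C_N$, the density $\varrho_X(w)$ equals $(|w-p|\,\big|\log|w-p|\big|)^{-1}$ near a puncture $p$, and $|w|^{-2}$ near $\infty$. On $\mathbb E\cap B_2$, the values of $\varrho_{\mathbb E}$ at two points of hyperbolic distance $D$ differ by a factor of at most $Ce^D$.

\textbf{Step 3: fixing the punctures.} By \eqref{b2}, the weak type estimate for the maximal function and a diagonal argument, for each puncture $p$ there are points $p_j\to p$ with $\int_{B_r(p_j)}e[h_j]\le Cr^2$ for all $r\le1$.

Choose diffeomorphisms $\alpha_j,\beta_j\to\mathrm{id}$ in $C^1$, equal to the identity outside $\{||y|-1|<\delta\}$, such that $\alpha_j(p)=p_j$ and $\beta_j(h_j(p_j))=p$ for all punctures. Then $k_j=\beta_j\circ h_j\circ\alpha_j$ is a homeomorphism of $X$ that fixes $\infty$. For large $j$ it has these properties:
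\begin{itemize}
\item it satisfies \eqref{b1}--\eqref{b2}, and so converges to the identity uniformly on the sphere;
\item it equals $h_j$ for $|y|\ge1+3\delta$;
\item Lemma \ref{l:good} applies to it at every puncture, with $M$ independent of $j$.
\end{itemize}

\textbf{Step 4: the lift.} We join each $w\in X$ to $k_j(w)$ by a path. Fix a small $\sigma>0$. Outside the discs $B_\sigma(p)$ we use the short hyperbolic geodesic. For $0<|w-p|\le\sigma$ we use
\[
[0,1]\ni t\mapsto p+(w-p)e^{tL_j(w)},\qquad L_j(w)=\log\frac{k_j(w)-p}{w-p},
\]
with the branch that is small on $\partial B_\sigma(p)$. By Lemma \ref{l:good}, $|\operatorname{Re}L_j|\le C_N$ and $|L_j(w)|\le C_N\big|\log|w-p|\big|$. So these paths have hyperbolic length at most $C_N$. On compact subsets of $X$ their length tends to zero uniformly.

Lifting the paths defines a continuous map $\tilde k_j:\mathbb E\to\mathbb E$ with $f\circ\tilde k_j=k_j\circ f$. The two definitions agree over $\partial B_\sigma(p)$, where both paths are short. As a lift of a homeomorphism, $\tilde k_j$ is a homeomorphism, and it fixes $\infty$. It moves points a bounded hyperbolic distance. Hence it extends continuously by the identity to $\{|y|\le r_N\}$.

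Put $\hat k_j=\Psi\circ\tilde k_j\circ\Psi^{-1}$. It is the identity on $B_{r_N}$. The set $f(\{|y|\ge1+2\delta\}\cup\{\infty\})$ is compact in $X$. So, for large $j$, the map $\tilde k_j$ sends $\{|y|\ge1+\frac52\delta\}$ into $\{|y|\ge1+2\delta\}$, where $\Psi=f$. Consequently
\[
\hat k_j=k_j=h_j\qquad\text{for }|y|\ge1+3\delta .
\]

\textbf{Step 5: the energy of the lift.} Let $\cL=\{r_N<|y|<1+4\delta\}$, and note that $\tilde k_j(\cL)\subset B_2$ for large $j$. With $w=f(y)$, the matrix $\nabla\tilde k_j(y)$ equals $\nabla k_j(w)$ up to two rotations and the scalar factor
\[
\frac{\varrho_{\mathbb E}(y)}{\varrho_{\mathbb E}(\tilde k_j(y))}\cdot\frac{\varrho_X(k_j(w))}{\varrho_X(w)} .
\]
By Step 4, Lemma \ref{l:good} and \eqref{b1}, this factor and its inverse are at most $C_N$ on $\cL$. They are at most $C$ if $w$ stays in a given compact subset of $X\cap\C$ and $j$ is large. Therefore
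\begin{equation}\label{push}
\int_{\cL}e[\tilde k_j]\dd y\le\int_{X}\Theta_j\,e[k_j]\,\mathsf m\dd w,\qquad
\mathsf m(w)=\varrho_X(w)^2\sum_{f(y)=w}\frac{\chi(y)}{\varrho_{\mathbb E}(y)^2}.
\end{equation}
Here $\Theta_j\le C_N$ everywhere, and $\Theta_j\le C$ on compact subsets of $X\cap\C$ for large $j$. The continuous cut-off $\chi$ takes values in $[0,1]$, equals $1$ on $\cL$ and vanishes outside $B_{1+5\delta}$. The change of variables gives $\int\mathsf m=\int_{\mathbb E}\chi\le C\delta$.

Each term $\varrho_{\mathbb E}(y)^{-2}$ is comparable to the area of a small hyperbolic disc around $y$, and these discs are disjoint. So the series in \eqref{push} converges locally uniformly on $X$. Thus $\mathsf m$ is continuous, and $\mathsf m\le C_N|w|^{-4}$ near $\infty$. Near a puncture, dyadic annuli have hyperbolic diameter at most $1$, and $\chi=1$ on their preimages. Hence $\mathsf m$ varies by at most a factor $C_N$ on each such annulus. Using Step 3 and \eqref{b2}, we get, uniformly in $j$,
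\[
\int_{B_r(p)}e[k_j]\,\mathsf m\le C_N\int_{B_r(p)}\mathsf m\ \xrightarrow{r\to0}\ 0,\qquad
\int_{\{|w|>R\}}e[k_j]\,\mathsf m\le C_NR^{-2}.
\]
On the remaining compact set we use the first part of \eqref{b2}. Altogether,
\begin{equation}\label{layer}
\limsup_{j\to\infty}\int_{\cL}e[\tilde k_j]\dd y\le C\delta .
\end{equation}
In particular, the continuous map $\hat k_j$ belongs to $W^{1,q}_{\rm loc}(\C)$ and has positive Jacobian a.e.

\textbf{Step 6: comparison.} The map $x_0+\epsilon_jy\mapsto\varphi(x_0)+\epsilon_jA\hat k_j(y)$ is admissible, and it coincides with $\varphi_{n_j}$ outside $B_{(1+3\delta)\epsilon_j}(x_0)$. The work of the load changes by $O(\epsilon_j^3)$. Minimality of $\varphi_{n_j}$ and $W\ge0$ give
\[
\int_{B_{r_N}}W(A\nabla h_j\tilde P_j^{-1})\dd y\le\int_{B_{r_N}}W(A\tilde P_j^{-1})\dd y+C\int_{\cL}e[\tilde k_j]\dd y+C\epsilon_j .
\]
By \eqref{b3} and \eqref{layer}, $\mu_0\le\overline W(x_0)+C\delta$. Letting $\delta\downarrow0$ proves Proposition \ref{p:planar}, and with it Theorem \ref{thm:planar}.\hfill$\Box$

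\section{Extensions}\label{s:6}

The proof of Theorem \ref{thm:main} uses no regularity of the coefficients in $x$. It applies unchanged if $W$, $K$, $V$ and $H$ depend measurably on $x$ with uniform constants, provided the scheme evaluates this dependence exactly. Composites and multiphase polycrystals are therefore included.

For isochoric flow in three dimensions, the reduction at the beginning of Section \ref{s:5} remains valid for energies with a determinant barrier. The only missing step is then the static property \eqref{local}. Any proof of it would give global solutions under the determinant constraint in three dimensions. Step 3 of our planar argument has no direct analogue, because the punctures would have to be replaced by curves.

Boundedness of the rates is used both in Proposition \ref{p:comp} and in the chain rule. We do not know whether the conclusions persist for unsaturated power laws.

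\end{document}
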